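\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Short proofs for the Fatou hierarchy]{Short Proofs for the Transfinite Fatou Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Mgd}[2]{\big\{\,{#1}\;\big|\;{#2}\,\big\}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\tom}{\emptyset}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\so}{\overset{\sigma\mathsf{o}}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Avil\'es, Rosendal, Taylor and Tradacete proved that $\sigma$-order convergence in a separable Banach lattice is analytic exactly when the decreasing sequences with infimum zero form a Borel set, and exactly when the lattice is $\alpha$-Fatou for some countable ordinal $\alpha$. They also proved that no single $\alpha$ suffices, even for lattices with a countable $\pi$-basis.

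We give short, self-contained proofs of both theorems. For the first, the only input from descriptive set theory is that Borel sets are analytic. For the second, a transfinite recursion on Banach lattices is replaced by one explicit lattice of real functions on a countable tree.
\end{abstract}

\maketitle

\section{Introduction}
This note gives elementary proofs of the two main theorems of \cite{HOF}, which determine when order convergence in a separable Banach lattice has an analytic definition.

Let $X$ be a separable real Banach lattice, and give $X^\N$ the product topology, where $\N=\{1,2,\ldots\}$. Put
$$
X_\downarrow=\Mgd{(z_n)\in X^\N}{z_1\geqslant z_2\geqslant\ldots\geqslant0}
\quad\text{and}\quad
X_{\downarrow0}=\Mgd{(z_n)\in X_\downarrow}{\inf_nz_n=0}.
$$
We say that $(x_n)$ {\em $\sigma$-order converges} to $x$, and write $x_n\so x$, when some $(z_m)\in X_{\downarrow0}$ satisfies
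\begin{equation}\label{eq:so}
\forall m\;\;\forall^\infty n\quad |x_n-x|\leqslant z_m.
\end{equation}
Here $\forall^\infty n$ stands for ``for all sufficiently large $n$''. The complexity of this relation was studied in \cite{ARTT} in connection with bases. It is shown there that, in separable Banach lattices, it agrees with order convergence of sequences and is ${\bf\Delta}^1_2$.

The lattices in which it is analytic were identified in \cite{HOF} by means of the {\em $\alpha$-Fatou properties}, a scale of conditions indexed by ordinals that we recall in Definition~\ref{defi:Fatou}.

\begin{thm}[{\cite[Theorem 1.1]{HOF}}]\label{thm:main}
For every separable Banach lattice $X$, each of the three statements below implies the other two.
\begin{enumerate}
\item $X_{\downarrow0}$ is a Borel subset of $X^\N$.
\item The relation $x_n\so x$ is an analytic subset of $X^\N\times X$.
\item There is a countable ordinal $\alpha$ such that $X$ is $\alpha$-Fatou.
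\end{enumerate}
\end{thm}

The proof in \cite{HOF} treats (1)$\Leftrightarrow$(2) and (1)$\Leftrightarrow$(3) separately. It invokes Souslin's theorem, the boundedness theorem for analytic well-founded relations and the theory of coanalytic ranks, as well as Borel determinacy for the game form of the definition. We prove the cycle (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(1) and use none of these. The ordinal in (3) is found as a stage at which a decreasing chain of closed subsets of a separable metric space stops shrinking.

The second theorem says that this ordinal cannot be bounded. A {\em $\pi$-basis} for $X$ is a set $B\subseteq X^+\setminus\{0\}$ such that every $x>0$ dominates a member of $B$.

\begin{thm}[{\cite[Theorem 1.2]{HOF}}]\label{thm:proper}
Given $\alpha<\om_1$, one can find a separable Banach lattice that has a countable $\pi$-basis and is not $\alpha$-Fatou.
\end{thm}

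In \cite{HOF}, these lattices are built by a recursion that carries five objects along. It renorms at successor stages, and at limit stages it extracts a countable subtree and a separable sublattice from an $\ell_\infty$-sum. We write the lattice down in one step. All the vectors involved are indicator functions, and the norm estimates are read off from their supports.

Several ingredients come from earlier work. The tree $\Psi$, the observations in Section~\ref{sec:def} and the approximation of a lower bound from a countable dense set in Proposition~\ref{prop:Borel} are due to \cite{HOF}. The stabilization of closed sets is the Cantor--Baire stationary principle \cite[Theorem 6.9]{Kechris}, and Proposition~\ref{prop:bound} is a direct argument for the instance of boundedness that we need; see \cite[Theorem 31.1]{Kechris} and \cite{Del} for general results of that kind.

The construction closest to our example is in \cite[Section 5]{MOC}. There the examples of \cite{HOF} are amalgamated into a weighted lattice of vector-valued functions on $\N^{<\N}$, in which the value at a node is the limit of the values at its children. Our lattice has the same limit condition, and our sets $A_\sigma$ resemble the subtrees $L_b$ of that paper. The construction in \cite{MOC} yields an $X$ for which $X_{\downarrow0}$ is complete coanalytic, and such an $X$ has no countable $\pi$-basis. We use scalar functions on a well-founded tree, whose leaves supply the $\pi$-basis, and we need no approximation lemmas. Geometrically weighted trees also occur in the example of \cite{ATT} on weakly Fatou norms, which builds on work of Elliott. No result of these papers is used below.

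\section{Definability of $\sigma$-order convergence}\label{sec:def}
A subset of a Polish space is {\em analytic} if it is a continuous image of a Polish space. Every Borel set is analytic \cite[Theorem 13.7]{Kechris}, and hence so is every projection of a Borel set.

Since the positive cone is closed, $X_\downarrow$ is closed in $X^\N$. Note also that a sequence in $X_\downarrow$ lies outside $X_{\downarrow0}$ precisely when it has a lower bound $y>0$.

\begin{lemme}\label{lem:easy}
If $X_{\downarrow0}$ is Borel, then the relation $x_n\so x$ is analytic. If this relation is analytic, then $X_{\downarrow0}$ is analytic.
\end{lemme}

\begin{proof}
Condition \eqref{eq:so} is Borel in $\big((x_n),x,(z_m)\big)$, so the first claim follows by projecting.

For the second, let $(x_n)\in X_\downarrow$. If $\inf_nx_n=0$, then \eqref{eq:so} holds with $x=0$ and $z_m=x_m$. Conversely, if $(z_m)$ witnesses $x_n\so0$, then each lower bound of $(x_n)$ is a lower bound of $(z_m)$, so $\inf_nx_n=0$. Thus $X_{\downarrow0}\times\{0\}$ is the intersection of the relation with the closed set $X_\downarrow\times\{0\}$, and is therefore analytic.
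\end{proof}

\section{The ordinal index}
A {\em tree} is a nonempty set of finite strings that is closed under initial segments. We write $|s|$ for the length of $s$, $s|i$ for its initial segment of length $i$, and $s\cat y$ for its extension by one entry $y$. For a tree $T$, define sets $T^{(\beta)}$ by recursion on the ordinal $\beta$:
\begin{equation}\label{eq:der}
s\in T^{(\beta)}\quad\Leftrightarrow\quad s\in T\;\;\&\;\;\forall\gamma<\beta\;\;\exists y\;\; s\cat y\in T^{(\gamma)}.
\end{equation}
These sets decrease as $\beta$ grows, starting from $T^{(0)}=T$. By induction on $\beta$, they increase with $T$, and they contain all finite initial segments of any infinite branch of $T$.

For $z=(z_n)\in X_\downarrow$, let $\Psi(z)$ be the tree of all strings $(y_1,\ldots,y_k)$, $k\geqslant0$, of vectors in $X^+\setminus\{0\}$ such that
\begin{align}
\norm{(y_i-z_n)^+}&\leqslant3^{-i}\norm{y_i}&&\text{for $1\leqslant i\leqslant k$ and all $n$},\label{eq:below}\\
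\norm{y_{i+1}-y_i}&\leqslant3^{-i}\norm{y_i}&&\text{for $1\leqslant i<k$}.\label{eq:step}
\end{align}

\begin{defi}\label{defi:Fatou}
We call $X$ {\em $\alpha$-Fatou} if $\tom\notin\Psi(z)^{(\alpha)}$ for every $z\in X_{\downarrow0}$.
\end{defi}

\begin{rem}
This is the notion of \cite[Definition 3.6]{HOF}. If $z$ has a lower bound $y>0$, then $(y,y,\ldots)$ is a branch of $\Psi(z)$. So our definition says that, for $z\in X_\downarrow$, we have $\inf_nz_n=0$ if and only if $\tom\notin\Psi(z)^{(\alpha)}$. The last condition is expressed in \cite{HOF} in two ways.

The first is that $\Psi(z)$ be well-founded and that its rank $\rho(\tom)+1$ be at most $\alpha$, where $\rho$ is the usual rank function. This agrees with ours because, in a well-founded tree $T$, \eqref{eq:der} is the recursion for the sets $\{s\in T\mid\rho(s)\geqslant\beta\}$.

The second is that player I have a winning strategy in the following game. Player I plays ordinals $\alpha>\beta_1>\ldots>\beta_k=0$, player II answers each $\beta_i$ with a vector $y_i$, and II wins if $(y_1,\ldots,y_k)\in\Psi(z)$. By \eqref{eq:der}, if $\tom\in\Psi(z)^{(\alpha)}$, then II wins by keeping $(y_1,\ldots,y_i)$ inside $\Psi(z)^{(\beta_i)}$. Otherwise, I wins by keeping it outside.
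\end{rem}

\begin{prop}\label{prop:bound}
If $X_{\downarrow0}$ is analytic, then $X$ is $\alpha$-Fatou for some $\alpha<\om_1$.
\end{prop}

\begin{proof}
Let $a\mapsto z^a$ be a continuous map from a complete separable metric space $(Z,d)$ onto $X_{\downarrow0}$. For $\beta<\om_1$, let $C_\beta\subseteq\N\times Z\times X$ consist of the triples $(k,a,y)$ such that $y$ is the last entry of a string of length $k$ in $\Psi(z^a)^{(\beta)}$. These sets decrease with $\beta$.

Fix a countable base of $\N\times Z\times X$. For each basic open set that misses some $C_\beta$, choose one such $\beta$, and let $\lambda<\om_1$ be an upper bound for the chosen ordinals. Then
\begin{equation}\label{eq:stat}
\text{every open set that meets $C_\lambda$ also meets $C_{\lambda+1}$.}
\end{equation}
We claim that $C_{\lambda+1}$ is empty. It will follow that $\Psi(z^a)^{(\lambda+1)}$ contains no string of positive length for any $a$, so that $X$ is $(\lambda+2)$-Fatou.

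Suppose that $(k,a_k,y_k)\in C_{\lambda+1}$. By \eqref{eq:der} and \eqref{eq:step}, there is a $y'$ with $(k+1,a_k,y')\in C_\lambda$ and $\norm{y'-y_k}\leqslant3^{-k}\norm{y_k}<2^{-k}\norm{y_k}$. So \eqref{eq:stat} provides $(k+1,a_{k+1},y_{k+1})\in C_{\lambda+1}$ with
$$
d(a_{k+1},a_k)<2^{-k}\qquad\text{and}\qquad\norm{y_{k+1}-y_k}<2^{-k}\norm{y_k}.
$$
Repeat this step indefinitely. The points $a_k$ converge to some $a\in Z$. Because $\prod_k(1+2^{-k})<\infty$ and $\prod_k(1-2^{-k})>0$, the norms $\norm{y_k}$ are bounded and bounded away from $0$. Hence $(y_k)$ is Cauchy and has a limit $y>0$. For every $n$, continuity and \eqref{eq:below} give
$$
\norm{(y-z^a_n)^+}=\lim_k\norm{(y_k-z^{a_k}_n)^+}\leqslant\lim_k3^{-k}\norm{y_k}=0.
$$
Thus $y$ is a lower bound for $z^a$, contradicting $z^a\in X_{\downarrow0}$.
\end{proof}

\begin{prop}\label{prop:Borel}
If $X$ is $\alpha$-Fatou for some $\alpha<\om_1$, then $X_{\downarrow0}$ is Borel.
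\end{prop}

\begin{proof}
Take a countable dense set $P\subseteq X^+\setminus\{0\}$. For $s\in P^{<\N}$, put
$$
B_\beta(s)=\Mgd{z\in X_\downarrow}{s\in\big(\Psi(z)\cap P^{<\N}\big)^{(\beta)}}.
$$
Each $B_0(s)$ is closed and, by \eqref{eq:der},
$$
B_\beta(s)=B_0(s)\cap\bigcap_{\gamma<\beta}\,\bigcup_{p\in P}B_\gamma(s\cat p).
$$
So $B_\beta(s)$ is Borel for all $\beta<\om_1$, and it suffices to show that $X_{\downarrow0}=X_\downarrow\setminus B_\alpha(\tom)$.

As $X$ is $\alpha$-Fatou, $X_{\downarrow0}$ misses $B_\alpha(\tom)$. Suppose, on the other hand, that $z\in X_\downarrow$ has a lower bound $y>0$. Choose $p_i\in P$ with $\norm{p_i-y}\leqslant3^{-i-1}\norm y$ for $i\geqslant1$. Then $\norm{p_i}\geqslant\frac23\norm y$ and $(p_i-z_n)^+\leqslant|p_i-y|$, so both $\norm{(p_i-z_n)^+}$ and $\norm{p_{i+1}-p_i}$ are at most
$$
2\cdot3^{-i-1}\norm y\leqslant3^{-i}\norm{p_i}.
$$
Hence $(p_i)$ is an infinite branch of $\Psi(z)\cap P^{<\N}$, and $z\in B_\alpha(\tom)$.
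\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:easy} gives (1)$\Rightarrow$(2) and, together with Proposition~\ref{prop:bound}, (2)$\Rightarrow$(3). Proposition~\ref{prop:Borel} is (3)$\Rightarrow$(1).
\end{proof}

\section{Examples of lattices with large Fatou index}
It remains to exhibit lattices that fail a prescribed Fatou property. Since the properties weaken as $\alpha$ grows, we may assume that $1\leqslant\alpha<\om_1$.

\begin{proof}[Proof of Theorem \ref{thm:proper}]
{\bf The lattice.} Build a tree $T\subseteq\N^{<\N}$ with ordinal labels $\ell(t)$, level by level, starting from $\ell(\tom)=\alpha$. A node with label $0$ is a leaf. A node $t$ with $\ell(t)>0$ has all the children $t\cat n$, $n\in\N$, and they receive labels smaller than $\ell(t)$ in such a way that
\begin{equation}\label{eq:labels}
\forall\beta<\ell(t)\;\;\forall^\infty n\quad\ell(t\cat n)\geqslant\beta.
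\end{equation}
For this, use a constant sequence if $\ell(t)$ is a successor and an increasing cofinal sequence if it is a limit.

Let $E$ be the space of functions $x\colon T\to\R$ such that
$$
\norm x=\sup_{t\in T}3^{-|t|}|x(t)|<\infty
\qquad\text{and}\qquad
x(t)=\lim_nx(t\cat n)\;\text{ whenever }\ell(t)>0.
$$
The limit condition is preserved by pointwise linear and lattice operations. It is also preserved by norm limits, as these are uniform on each level of $T$. So $E$ is a Banach lattice. Enumerate the leaves without repetition as $t_1,t_2,\ldots$, and let $e_j\in E$ be the indicator function of $\{t_j\}$.

Let $D$ be the countable set of strings $\sigma=(\beta_1,\ldots,\beta_k)$, $k\geqslant0$, of ordinals with $\alpha>\beta_1>\ldots>\beta_k$, and put $\beta_0=\alpha$. For such a $\sigma$, let $y_\sigma$ be the indicator function of the subtree
$$
A_\sigma=\Mgd{t\in T}{\ell(t|i)\geqslant\beta_i\text{ for all }i\leqslant\min\{k,|t|\}}.
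$$
If $t\in A_\sigma$ and $|t|<k$, then $\ell(t)\geqslant\beta_{|t|}>\beta_{|t|+1}$. Hence $t$ is not a leaf and, by \eqref{eq:labels}, all but finitely many of its children are in $A_\sigma$. If $t\in A_\sigma$ and $|t|\geqslant k$, then all its children are in $A_\sigma$, and if $t\notin A_\sigma$, then none are. Therefore $y_\sigma\in E$, and $\norm{y_\sigma}=1$ because $\tom\in A_\sigma$.

Define $X$ to be the closed sublattice of $E$ generated by the $e_j$ and the $y_\sigma$. Being countably generated, it is separable.

\medskip

{\bf The $\pi$-basis.} Given $x>0$ in $X$, choose a node $t$ of least label with $x(t)>0$. The limit condition forces $t$ to be a leaf, say $t=t_j$, and then $x\geqslant x(t_j)e_j$. So the positive rational multiples of the $e_j$ form a $\pi$-basis.

\medskip

{\bf Failure of the $\alpha$-Fatou property.} Note that $y_\tom$ is the constant function $1$, and set
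$$
z_n=y_\tom-(e_1+\ldots+e_n).
$$
Then $z=(z_n)\in X_\downarrow$. Since $z_j(t_j)=0$ for all $j$, no member of the $\pi$-basis is a lower bound for $z$. Thus $z\in X_{\downarrow0}$.

Let $\sigma=(\beta_1,\ldots,\beta_k)\in D$. The function $(y_\sigma-z_n)^+$ is the indicator of a set of leaves of $T$ that lie in $A_\sigma$, and we saw that these have length at least $k$. Also, for $\gamma<\beta_k$, the sets $A_{\sigma\cat\gamma}$ and $A_\sigma$ contain the same nodes of length at most $k$. Consequently,
$$
\norm{(y_\sigma-z_n)^+}\leqslant3^{-k}
\qquad\text{and}\qquad
\norm{y_{\sigma\cat\gamma}-y_\sigma}\leqslant3^{-k-1}.
$$
As all the $y_\sigma$ have norm $1$, it follows that $(y_{\sigma|1},\ldots,y_{\sigma|k})\in\Psi(z)$ for every $\sigma\in D$. This string can be extended by $y_{\sigma\cat\gamma}$ for any $\gamma<\beta_k$, so induction on $\beta_k$ shows that it belongs to $\Psi(z)^{(\beta_k)}$. Taking $k=0$ gives $\tom\in\Psi(z)^{(\alpha)}$, and so $X$ is not $\alpha$-Fatou.
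\end{proof}

Finally, as noted in \cite{HOF}, a countable $\pi$-basis $B$ makes $X_{\downarrow0}$ Borel, since $z\in X_\downarrow$ has infimum $0$ exactly when $\forall b\in B\;\exists n\;\,b\not\leqslant z_n$. By Theorem~\ref{thm:main}, the lattice just constructed is therefore $\beta$-Fatou for some countable $\beta>\alpha$.

\end{document}
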